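# Finite stature of triangle Artin groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jankiewicz stated that the triangle Artin group $G_{MNP}$ splits as a graph of free groups with finite stature whenever $M\le N\le P$ and either $M>2$ or $N>3$. For $M\ge 3$ we give a short proof that computes no fibre products. For $M=2$ we show that the statement is false in general if the free groups have finite rank, as they do in her splitting. We prove it with free groups of countable rank, and we recover residual finiteness in every case.

## 1. Introduction

Let $G=G_{MNP}$ be the Artin group on three generators with labels $M\le N\le P$. Throughout, either $M>2$ or $N>3$. A splitting of a group has *finite stature* if, for each vertex group $V$, the infinite intersections of $V$ with arbitrary families of conjugates of vertex groups fall into finitely many $V$-conjugacy classes.

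**Previous results.** Huang and Wise [HW, Theorem 1.3] proved that if a finite graph of finite rank free groups has finite stature, then the finitely generated subgroups of its vertex groups are separable. Extending work of Squier [Sq], Jankiewicz [J1, J2] split $G$ as a graph of finite rank free groups. We call this the *standard splitting*. It is recalled below, together with its vertex group $A$.

Theorem 1.1 of [J3] states that $G$ splits as a graph of free groups with finite stature. Its precise form, Theorem 5.3, asserts this for the standard splitting and deduces separability. The argument computes iterated fibre products for nine families of labels and imports further computations from [J1, J2]. I know of no other proof. Meyer [Me] applies the same method to the groups $G_{2,3,2n}$, which are not considered here.

**Theorem A.**

1. If $M\ge3$, or if $(M,N,P)=(2,4,4)$, the standard splitting has finite stature.
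2. In all cases, $G$ splits as a finite graph of free groups with finite stature. Outside the range of (1), the free groups used have countable rank.
3. In all cases, every finitely generated subgroup of $A$ is separable in $G$. In particular, $G$ is residually finite.

This proves [J3, Theorem 1.1] as worded, together with its corollary. I do not prove the remaining cases of the finite rank version, because they are false.

**Theorem B.** Let $M=2$ and $(N,P)\neq(4,4)$. Then the standard splitting does not have finite stature. If $N$ and $P$ are odd, no splitting of $G$ as a finite graph of finite rank free groups has finite stature.

**Example.** In $G_{2,6,6}$, let $a,c$ be the commuting generators, and put $x=ab$, $y=cb$, $z=xy^{-1}=ac^{-1}$. The standard splitting is the HNN extension of $A=F(x,y)$ with stable letter $b$ and associated subgroups $\langle x^3,y^3,x^{-1}y\rangle$ and $\langle x^3,y^3,yx^{-1}\rangle$. These intersect in $H=\langle x^3,y^3\rangle$. Since $a$ commutes with $x^3$ and $c$ commutes with $y^3$,
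$$a^{-j}Ha^j=\langle x^3,\ z^{-j}y^3z^j\rangle .$$
These subgroups of $A$ are intersections of conjugates of $A$. Their Stallings cores have unbounded size, so they form infinitely many $A$-conjugacy classes. The computation in [J3, §5.8] finds $H$, but does not follow it across further edges of the tree.

**What is new.** For $M\geq 3$ we do not list the stabilizers of paths in the Bass–Serre tree. We show that the stabilizer of a long path is centralized by an element that shifts the middle of the path by one step, so long paths can be shortened. Apart from $(3,3,3)$, which is immediate, the argument divides only according to whether the largest label is $4$ or greater. It occupies Sections 2 and 3. Section 4 treats $M=2$. No result of [J3] is used.

## 2. A criterion for finite stature

We use standard facts about free groups [St]. A finitely generated subgroup $H\ne1$ acts freely and cocompactly on its minimal subtree $T_H$ of the Cayley tree. Every segment of $T_H$ lies on the axis of an element of $H$. Finite intersections of finitely generated subgroups are finitely generated (Howson).

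**Lemma 1.** Let $C$ be a finitely generated subgroup of a finite rank free group. Let $\mathcal H$ be a union of finitely many conjugacy classes of finitely generated subgroups. Then the intersections of $C$ with subfamilies of $\mathcal H$ are finitely generated and form finitely many $C$-conjugacy classes.

*Proof.* Let $D\neq1$ be such an intersection. Since $T_D\subseteq T_C$, after conjugating in $C$ we may assume that $T_D$ meets a fixed finite set of vertices. Then $T_H$ meets that set whenever $D\le H$. Only finitely many $H\in\mathcal H$ have this property. ∎

Let $G=A*_CB$ be an amalgam of finite rank free groups with $[B:C]=2$. Let $T$ be its Bass–Serre tree, with the $B$-vertices regarded as midpoints of edges.

**Lemma 2.** The splitting has finite stature if, for some $L\ge1$, the following holds.

> $(*)$ For every geodesic $v_{-L},\dots,v_L$ in $T$, some $\theta\in G$ with $\theta v_0=v_1$ centralizes the pointwise stabilizer of the geodesic.

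*Proof.* Let $A=G_u$ and $C=G_u\cap G_{u'}$, and put $H_v=A\cap G_v$. Up to conjugation in $A$, each $H_v$ with $v\ne u$ has the form $C\cap(G_{u'}\cap G_v)$, where $v$ is closer to $u'$ than to $u$. So, by induction and Lemma 1, the groups $H_v$ with $d(u,v)\le 2L$ are finitely generated and form finitely many $A$-conjugacy classes. Call this family $\mathcal H$.

Let $u=u_0,\dots,u_n$ be a geodesic with $n>2L$. By $(*)$, some $\theta$ centralizes $K=H_{u_{2L}}$ and sends $u_L$ to $u_{L+1}$. Hence
$$H_{u_n}=K\cap G_{u_n}=K\cap G_{\theta^{-1}u_n}=K\cap H_{\theta^{-1}u_n},\qquad d(u,\theta^{-1}u_n)\le n-1 .$$
By induction, every $H_v$ is an intersection of members of $\mathcal H$.

Finally, an intersection of $A$ or $B$ with other vertex stabilizers is the pointwise stabilizer of a union of edges of $T$. After conjugation in $A$ or $B$, it is an intersection of $C$ with groups $H_v$. Lemma 1 completes the proof. ∎

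## 3. All labels at least 3

### 3.1 The splitting

This construction is from [J1], where it is based on the presentation of Brady and McCammond [BM].

Call the elements of $\mathbb Z/3$ *colours*. Let the generators be $a_0,a_1,a_2$, and let $m_i$ be the label of the pair $a_{i-1},a_i$. Add generators $x_i$. The two relations of colour $i$ are the *triangle* $a_{i-1}a_i=x_i$ and
$$x_i^ka_{i-1}=a_ix_i^k\quad(m_i=2k+1),\qquad\text{or}\qquad a_ix_i^{k-1}a_{i-1}=x_i^k\quad(m_i=2k).$$

Call the $a$-edges of the presentation complex *vertical*. Each 2-cell has two vertical sides and two horizontal sides. In a triangle, one horizontal side degenerates to a point. The midlines of the 2-cells form a graph $X_B$. The horizontal sides form a connected double cover $X_C$ of $X_B$, whose vertices are the six ends of the vertical edges.

Give the *mark* $i$ to the head of $a_{i-1}$ and to the tail of $a_i$. These two ends are joined in $X_C$ by the degenerate side of colour $i$. Collapsing these three disjoint edges gives a graph $Y$ with marked vertices $0,1,2$. Its part of colour $i$ is
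$$i-1\xrightarrow{x_i}i+1\xrightarrow{x_i^k}i\xrightarrow{x_i^k}i-1\qquad(m_i=2k+1),$$
$$i-1\xrightarrow{x_i}i+1\xrightarrow{x_i^{k-1}}i-1,\qquad i\xrightarrow{x_i^k}i\qquad(m_i=2k).$$
Write $\ell_i$ for the length of these cycles. The element $x_i^{\ell_i}$ is central in $\langle a_{i-1},a_i\rangle$.

The graph $Y$ immerses in the rose on $x_0,x_1,x_2$. So $G=A*_CB$, where $A=F(x_0,x_1,x_2)$, $C=\pi_1Y$ and $B=\pi_1X_B$. The universal cover of the complex has vertex set $G$. It consists of a copy $X_v$ of the Cayley tree of $A$ for each vertex $v$ of $T$, and a copy of $\widetilde X_C\times[0,1]$ for each edge.

If all labels are $3$, then $Y$ is a regular cover of the rose. So $C$ is normal in $G$, and finite stature is clear. From now on some label is at least $4$. We prove $(*)$ with $L=50$.

### 3.2 Diagrams

Let $g\ne1$ fix a geodesic $v_{-50},\dots,v_{50}$. Its axis in $X_{v_t}$ is *row* $t$. We draw the rows from bottom to top. Between consecutive rows lies a *strip* of 2-cells, namely the axis of $g$ in $\widetilde X_C$ times $[0,1]$.

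A *tile* is a maximal run of cells of one colour in a strip. A *rung* is a vertical edge between two tiles. A *syllable* is a maximal subpath $x_i^n$ of a row. A *corner* is a vertex between two syllables. A tile is *born* if its bottom is a point, and *dies* if its top is a point.

We assume that row $0$ uses more than one colour. By (D2) below, so does every row. The following facts and their upside-down versions come directly from §3.1.

**(D1)** A rung between colours $i$ and $j$ has mark $i$ at one end and mark $j$ at the other.

**(D2)** A tile of colour $i$ that is born is a single triangle. Its top is $x_i^{\pm1}$, and both its rungs have bottom mark $i$. Its neighbours have the two other colours and are not born. Thus the syllables of a row are exactly the nondegenerate bottoms of the tiles above it.

**(D3)** A corner in an interior row has an *upper mark* and a *lower mark*: the marks, at that corner, of the rungs above and below it. They differ, because vertical edges with the same mark at a vertex lie over the same edge of $T$. A tile is born at a corner exactly when the upper mark is the colour of neither adjacent syllable.

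The *twist* of a corner is its upper mark minus its lower mark, so it equals $\pm1\in\mathbb Z/3$. A *flip* is a syllable $x_i^n$ with $m_i=4$ and $n$ odd.

**Lemma 3.** Consider a syllable $x_i^n$ in an interior row.

(a) If it is not a flip, its two corners have the same twist. If it is a flip, its lower marks are $i-1,i+1$ in some order, and its upper marks are the same in the opposite order.

(b) If $n=\pm1$, then $m_i\le4$.

(c) If the tile below it is born, the tile above it does not die.

(d) If $n=\pm1$ and the two neighbours of the tile above have the same colour, then the top of that tile is $x_i^{\pm2}$.

*Proof.* The lower marks and the upper marks are the endpoints of two different paths in $Y$ labelled $x_i^n$.

(a) Suppose $m_i=2k+1$. The vertex $i+e$, for $e\in\{0,\pm1\}$, lies at position $-ek$ on the cycle. So $n$ determines the difference of the two values of $e$ modulo $m_i$. For $m_i\ge5$ this determines the difference as an integer, so it is always determined modulo $3$.

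Suppose $m_i=2k$. If $k\mid n$, both paths are closed. Otherwise one path goes from $i-1$ to $i+1$ and the other goes back. Then $1\equiv n\equiv-1\pmod k$, and the syllable is a flip.

(b) If $m_i\ge5$, only one $x_i$-edge of $Y$ joins marked vertices.

(c) Otherwise both paths would be the edge $i-1\to i+1$.

(d) The two rungs carry the same generator and have different bottom marks, so they point in opposite directions. The homomorphism $G\to\mathbb Z$ with $a_j\mapsto1$ shows that the top exponent is $n\pm1$. It is not $0$, by (D2). ∎

### 3.3 Labels 3 and 4

The next lemma is needed only for the triples $(3,3,4)$, $(3,4,4)$ and $(4,4,4)$.

**Lemma 4.** If all labels are at most $4$, no row $t$ with $|t|\le10$ contains a flip.

*Proof.* **Step 1: folding the rows into one tree.** Let $\hat A=\langle x_0,x_1,x_2\mid x_i^{\ell_i}\rangle$. Consider the tree whose vertices are the elements of $\hat A$ (*points*) and the cosets of its three cyclic factors (*cones*), joined by membership. Each cone has a colour, and hence a label.

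Row $t$ traces a walk in this tree, in which corners give points and syllables give cones. Let $I_t$ be its image. Since the cycles of colour $i$ in $Y$ have length $\ell_i$, the points of $I_t$ have well-defined lower and upper marks. Distinct neighbours of a cone have distinct lower marks and distinct upper marks. Also:

- All neighbours of a cone of label $3$ have the same twist.
- A cone of label $4$ has at most two neighbours. If it has two, it comes from a flip.
- Every leaf is a cone that comes from a *spike*, meaning a syllable $x_i^n$ with $\ell_i\mid n$.

Let $K_{3,3}$ have parts $\{\alpha_i\}$ and $\{\beta_i\}$. Map $I_t$ to it by sending points of upper mark $i$ to $\alpha_i$ and cones of colour $i$ to $\beta_i$. Map $I_{t+1}$ to it by sending cones of colour $i$ to $\alpha_i$ and points of lower mark $i$ to $\beta_i$. Both maps are locally injective.

To a rung with bottom mark $i$ and top mark $j$, assign the edge $\alpha_i\beta_j$. At a corner of upper mark $k$ between colours $i$ and $j$, the lower walk runs through $\beta_i\alpha_k\beta_j$. One of these edges is a rung edge if $k\in\{i,j\}$, and both are otherwise. The upper walk behaves symmetrically. So both walks cross the rung edges in the same order and direction, and along a tile of colour $i$ both stay in the edge $\alpha_i\beta_i$.

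We may therefore lift both walks to the universal cover of $K_{3,3}$ so that they cross the same rung edges. Glue $I_t$ to $I_{t+1}$ along their intersection there. Doing this for all $t$ puts all the $I_t$ in one tree. It has two properties, which hold downward as well as upward.

*Persistence.* Every non-leaf vertex of $I_t$ lies in $I_{t+1}$. Indeed, points lie on rung edges, and $I_{t+1}$ is connected. Points and cones exchange roles, and the upper mark of a point is its colour in $I_{t+1}$.

*Growth.* Suppose a syllable of colour $i$ in row $t$ has no upper mark $i$, and the tile above it does not die. Then there is a geodesic $o_0,o_1,\dots$ with $o_j\in I_{t+j}$, where $o_0$ is the cone of the syllable and $o_1$ is not one of its corners. Indeed, both rung edges are attached at $\beta_i$, so row $t+1$ has a spike $\beta_i\alpha_i\beta_i$, whose tip is $o_1$. This spike has lower marks $i$, so the hypothesis holds again.

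Every spike grows upward or downward, by (D3). So does every flip, by Lemma 3(a),(c).

**Step 2: a flip produces a long-lived tripod.** Suppose there is a flip in a row $t$ with $|t|\le10$. By growth, its cone $u$ has three neighbours in $I_{t'}$ for some $t'=t\pm1$.

Each of the three branches at $u$ contains a ray or a leaf. A ray persists in both directions, losing at most one initial vertex per row. A leaf grows away from $u$ in at least one direction. Hence two branches work in the same direction. Twenty rows further in that direction, the tree contains a segment of radius $20$ centred at $u$.

In this row or the next, $u$ is a cone. If its label is $3$, its two neighbours on the segment have marks $p,q,p+\tau,q+\tau$, with $p\ne q$ and $\tau\ne0$. These include every colour, so one of the neighbours is a cone of label $4$ in an adjacent row.

In either case, within two rows we find a cone of label $4$ at the centre of a segment of radius $17$. It comes from a flip, which grows off the segment. Eight rows further we have a tripod with legs of length $8$. By persistence, a tripod with legs of length $3$ lies in eleven consecutive trees. All rows used lie between $-46$ and $46$.

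**Step 3: there is no such tripod.** Renumber the rows so that the tripod lies in $I_{-4},\dots,I_4$ and its centre is a point in the even rows. In the odd rows the centre is a cone with three neighbours, so it has label $3$. Its successive colours differ. We may therefore assume that $m_0=4$, that $m_{\pm1}=3$, and that the colour of the centre alternates between $1$ and $-1$.

Fix a leg. For $j+t$ odd, let $\kappa(j,t)\in\mathbb Z/3$ be the colour in $I_t$ of the vertex at distance $j$ from the centre. By (D3), $\kappa(j,t+2)\ne\kappa(j,t)$. For $j=1,2$, Lemma 3(a) gives
$$\kappa(j,t)\ne0\ \Rightarrow\ \kappa(j+1,t+1)-\kappa(j+1,t-1)=\kappa(j-1,t+1)-\kappa(j-1,t-1),\tag{1}$$
$$\kappa(j,t)=0\ \Rightarrow\ \kappa(j+1,t\pm1)=-\kappa(j-1,t\pm1)\ne0.\tag{2}$$
Suppose $\kappa(1,t)=0$, and put $\epsilon=\kappa(0,t+1)$. Then $\kappa(2,t+1)=-\epsilon$ by (2), and $\kappa(2,t+3)=-3\epsilon=0$ by (1). The same holds downward. So, within the available rows,
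$$\kappa(1,t)=0\ \Rightarrow\ \kappa(2,t\pm3)=0.\tag{3}$$

In each even row the three legs begin with three different colours. Take the leg with $\kappa(1,0)=0$, and put $D=\kappa(1,2)-\kappa(1,-2)$. By (3) and (2), $\kappa(3,2)-\kappa(3,-2)=-D$. By (1) at $(2,\pm1)$, the same difference equals $D$. So $D=0$.

Now $D$ is the sum of the twists of the leg's first vertex in rows $\pm1$. In those rows the centre is a cone of label $3$, so $D$ is the same for all three legs. Take the leg with $\kappa(1,-2)=0$. Then $\kappa(1,2)=0$, and $\kappa(2,1)=0$ by (3). This contradicts (2). ∎

### 3.4 No births or deaths

**Lemma 5.** No tile is born or dies in the two strips adjacent to row $0$.

*Proof.* Call a colour with the largest label red ($\mathsf R$), and call the others green ($\mathsf G$) and blue ($\mathsf B$). By Lemmas 3(b) and 4, no red tile is born or dies between rows $-10$ and $10$. The argument below stays in that range. It is symmetric under exchanging green with blue, left with right, and up with down.

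Call a birth *bad* if the non-red neighbour of the newborn tile does not die.

Suppose a green tile is born, with red on its left and blue on its right. Its top $\sigma$ has exponent $\pm1$ and lower marks $(\mathsf R,\mathsf B)$. By Lemma 3, its upper marks are
$$(\mathsf B,\mathsf G)\ \text{ or }\ (\mathsf G,\mathsf R)\quad\text{(green label 3)},\qquad(\mathsf B,\mathsf R)\quad\text{(green label 4)}.$$
If the first upper mark is $\mathsf B$, a blue tile is born at the left corner of $\sigma$. By Lemma 3(c), that birth is bad.

*There are no bad births.* Suppose our green birth is bad. Then the right corner of $\sigma$ is green–blue, so its upper mark is not $\mathsf R$. Hence:

(i) The upper marks of $\sigma$ are $(\mathsf B,\mathsf G)$.

So a bad blue birth follows. The tile above $\sigma$ has blue on both sides. By Lemma 3(d) and (D1), its top $\sigma'$ has exponent $\pm2$ and lower marks $(\mathsf G,\mathsf B)$. By (i) applied to the blue birth, the left corner of $\sigma'$ has upper mark $\mathsf B$. The twists at the two corners agree, so the right corner of $\sigma'$ has upper mark $\mathsf R$. That corner therefore cannot be green–blue. Hence:

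(ii) The tile above the non-red neighbour of the newborn tile dies.

Applied to the blue birth, (ii) says that the tile above $\sigma'$ dies. This is impossible, since $\sigma'$ has exponent $\pm2$.

*There are no births.* Return to an arbitrary green birth. Since no birth is bad, its blue neighbour dies and $\sigma$ has upper marks $(\mathsf G,\mathsf R)$. So the tile above $\sigma$ has red on both sides. Its top $\sigma'$ has exponent $\pm2$, lower marks $(\mathsf R,\mathsf G)$, and two red–green corners. The upper marks of $\sigma'$ are $(\mathsf G,\mathsf B)$ or $(\mathsf B,\mathsf R)$, so a blue tile is born at one of these corners. The tile above $\sigma'$ cannot die, so this birth is bad, a contradiction. ∎

### 3.5 Proof of $(*)$

Let $K$ be the pointwise stabilizer of $v_{-50},\dots,v_{50}$. It is finitely generated by Howson's theorem. Since $G$ is transitive on the vertices of $T$, we may assume $K\ne1$. Let $T_K\subseteq X_{v_0}$ be its minimal subtree.

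Suppose $T_K$ has a single colour $i$. Then $K=\langle px_i^np^{-1}\rangle$ with $\ell_i\mid n$. Choose $p$ so that a vertical edge of the strip leads from $p$ to $pa\in X_{v_1}$, where $a\in\{a_{i-1},a_i\}^{\pm1}$. Then $\theta=pap^{-1}$ works.

Otherwise, consider the diagram of any element of $K$ with a corner $p$ in row $0$. By Lemma 5, the two marks at $p$ are the two adjacent colours, and a single rung leads up from $p$, say to $pa$. The two marks determine the letter $a\in\{a_0,a_1,a_2\}^{\pm1}$, which is a positive generator exactly when the twist is $-1$. Put $\theta_p=pap^{-1}$. Then $\theta_pv_0=v_1$. Since $K$ preserves marks, $\theta_{hp}=h\theta_ph^{-1}$ for $h\in K$.

Each syllable of row $0$ has its own colour among its marks, so it is not a flip. By Lemma 3(a), the twist is constant along the row. So all rungs above the row point the same way. Each tile above the row gives a relation $x_i^na'=ax_i^{n'}$, and exponent sums show that $n=n'$. Therefore $\theta_p$ is the same for all corners $p$ of the row.

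Now fix a vertex $p$ of $T_K$ where two colours meet, and let $1\neq h\in K$. Extend $[p,hp]$ inside $T_K$ by one edge at each end, so that the colour changes at both $p$ and $hp$. This segment lies on the axis of an element of $K$. Hence $\theta_p=\theta_{hp}=h\theta_ph^{-1}$, and $\theta_p$ centralizes $K$.

This proves $(*)$. Lemma 2 and the theorem of Huang and Wise now give Theorem A for $M\ge3$. ∎

## 4. A label equal to 2

Let $ac=ca$, and let the pairs $a,b$ and $b,c$ have labels $N,P\ge4$. Put $x=ab$, $y=cb$ and $A=\langle x,y\rangle$. We recall the standard splitting from [J2, §2].

The group $G$ is generated by $b,x,y$, with three relations. The first is $bx^{-1}yb^{-1}=yx^{-1}$. The second is $bx^nb=x^{n+1}$ if $N=2n+1$, and $bx^nb^{-1}=x^n$ if $N=2n$. The third is the analogous relation for $y$ and $P$.

Taking $b$ as vertical gives graphs $X_B$ and $X_C$ as before. The graph $X_C$ folds, by a homotopy equivalence, to a graph $Y$ immersed in the rose on $x,y$. Write $b_-,b_+\in Y$ for the tail and head of $b$. Then:

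- If $N=2n+1$, the $x$-edges form one $N$-cycle, and $b_+x^n=b_-$. If $N=2n$, they form two $n$-cycles, one through each of $b_\pm$. The same holds for $y$ and $P$.
- Exactly four vertices meet both letters: $b_-$, $b_+$, $b_-x=b_-y$ and $b_+x^{-1}=b_+y^{-1}$.

The vertex groups are $A\cong F_2$ and $B=\pi_1X_B\cong F_3$. There is one edge group $C$ for each component of $Y$. If $N$ and $P$ are both even, there are two, each identified with $B$, and we have an HNN extension of $A$. Otherwise there is one, of index $2$ in $B$. In both cases $\chi(G)=1$.

If $N=P=4$, both edge groups are the subgroup of words of even length in $A$. This subgroup is then normal in $G$, so the splitting has finite stature and Theorem A follows as before. From now on $(N,P)\ne(4,4)$.

### 4.1 Proof of Theorem B

Let $T_0$ be the Bass–Serre tree of the standard splitting. Let $T$ be $T_0$ or, if $N$ and $P$ are odd, the tree of any splitting of $G$ as a finite graph of finite rank free groups.

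In either case $A$ fixes a vertex $v$ of $T$, and $b$ is hyperbolic. For $T_0$ this is clear. For odd $N,P$, Wu and Ye [WY, §4] prove that a minimal $G$-tree is a point, or a line on which $G$ acts by translations, or a tree in which $a$ is hyperbolic and $A$ has a fixed point. The first is impossible because $G$ is not free. The second would give $\chi(G)=0$. Finally, $b$ is conjugate to $a$.

Suppose $T$ has finite stature. Let $H$ be the intersection of all vertex stabilizers that contain both $x^N$ and $y^P$. Since $b$ commutes with these elements, it normalizes $H$.

*The group $H$ is finitely generated.* Finite intersections of these stabilizers with $G_v$ are finitely generated, by Howson's theorem. A finitely generated subgroup of a free group is not conjugate to a proper subgroup of itself. So, by finite stature, every descending chain of such intersections terminates.

*The group $H$ contains a positive power of $z=xy^{-1}=ac^{-1}$.* The group $H_j=a^{-j}Ha^j$ is the intersection of the vertex stabilizers containing $x^N$ and $z^{-j}y^Pz^j$. One of these is $G_v$. So the $H_j$ form finitely many $G_v$-conjugacy classes. Hence $H_j$ has boundedly many vertex orbits on its minimal subtree in a Cayley tree of $G_v$.

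That subtree contains the axes of $x^N$ and $z^{-j}y^Pz^j$, so for large $j$ it contains a long segment of the axis of $z$. Two of its vertices $q$ and $z^kq$, with $k>0$, then lie in the same $H_j$-orbit. The action is free, so $z^k\in H_j$. Since $a$ commutes with $z$, we get $z^k\in H$.

*The group $H$ fixes the axis of $b$ in $T_0$ pointwise.* Suppose $H$ had no fixed point in $T_0$. Then its minimal subtree would be $H$-cocompact and $b$-invariant. The equivariant map $gA\mapsto gv$ would send the $A$-vertices of this subtree to a $b$-invariant subset of $T$. That subset is bounded, because $H$ fixes $v$. This contradicts the hyperbolicity of $b$. So the fixed subtree of $H$ in $T_0$ is nonempty. Being $b$-invariant, it contains the axis of $b$.

In particular, $z^k\in A\cap b^{-1}Ab=\pi_1(Y,b_+)$. Thus $(xy^{-1})^k$ is a loop at $b_+$, and both $b_+x$ and $b_+y$ meet both letters. By the description of $Y$, this forces $N=P=4$, a contradiction. ∎

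### 4.2 A finite quotient

Let $W=\langle r,s,t\rangle$ be the hyperbolic triangle reflection group in which $rs$, $ts$, $rt$ have orders $N$, $P$, $2$. Define a homomorphism $G\to W$ by
$$b\mapsto rts,\qquad x\mapsto(rs)^2,\qquad y\mapsto(ts)^2 .$$
To check the relations, note that $a\mapsto rst$ and $c\mapsto tsr$ are mutually inverse, so they commute. If $N=2n$, then $x^n\mapsto1$. If $N=2n+1$, then $bx^n\mapsto t$, so the relation $(bx^n)^2=x^N$ holds. The same applies to $y$.

**Lemma 6.** Let $h=srts$. The group $R=\langle r,t,h\rangle$ meets both $\langle rs\rangle$ and $\langle ts\rangle$ trivially.

*Proof.* Let $r,t,s$ be the reflections in the sides $OU$, $OV$, $UV$ of a chamber. Then $h$ is the half-turn about $sO$. The hexagon $O,U,hV,hO,hU,V$ consists of six chambers. Its angles are $\pi/2$, $3\pi/N$ and $3\pi/P$, each twice, so it is convex. Let $\Pi$ be the intersection of the four half-planes that contain the hexagon and are bounded by the mirrors of $r$, $t$, $hrh$ and $hth$.

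The mirrors of $r$ and $t$ are perpendicular, and each is disjoint from its image under $h$. Put $\mu=\cos(\pi/N)$ and $\nu=\cos(\pi/P)$. The side $[U,hV]$ has length $d$ with $\cosh d=\cot(\pi/N)\cot(\pi/P)$. If the mirrors of $r$ and $hth$ meet, the hyperbolic law of cosines gives the cosine of their angle as
$$-\cos\tfrac{3\pi}N\cos\tfrac{3\pi}P+\sin\tfrac{3\pi}N\sin\tfrac{3\pi}P\cosh d=8\mu\nu(\mu^2+\nu^2-1).$$
This equals $\cos(\pi/4)$ for $(4,5)$. It exceeds $1$ for $(4,6)$ and $(5,5)$, hence in all other cases, and then the mirrors do not meet. The remaining pairs of mirrors are images of these pairs under $h$.

So $\Pi$ is a Coxeter polygon. By Poincaré's theorem it is a strict fundamental domain for $R'=\langle r,t,hrh,hth\rangle$, and $R=R'\cup R'h$. The points $U$ and $hU$ of $\Pi$ are distinct, and $U$ lies on only one of the four mirrors. So the stabilizer of $U$ in $R$ is $\langle r\rangle$. Likewise, the stabilizer of $V$ is $\langle t\rangle$. ∎

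By Scott's theorem [Sc], finitely generated subgroups of $W$ are separable. So some finite index subgroup $S\supseteq R$ also satisfies the conclusion of Lemma 6. Let $G_1$ be the kernel of the action of $G$ on $S\backslash W$. Put $A_1=A\cap G_1$, and put $C_1=C\cap G_1$ for each edge group $C$.

**Lemma 7.** $C_1$ is a free factor of $A_1$.

*Proof.* Map $Y$ to the Schreier graph of $A$ on $S\backslash W$ by
$$b_-\mapsto S,\qquad b_+\mapsto Ss=Srs=Sts.$$
This is well defined on the cycles of $Y$. It respects the other two identifications, because $h\in S$ gives $Ssrs=Ssts$ and $Ssr=Sst$.

The initial vertices of the $N$ edges labelled $x$ go to the $N$ distinct cosets $S(rs)^j$, and similarly for $y$. So the map is injective on edges. It is therefore a sequence of vertex identifications followed by an inclusion, and $C$ is a free factor of a point stabilizer in $A$. By Kurosh's theorem, intersecting with $A_1$ preserves this. ∎

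### 4.3 Proof of Theorem A(2) and A(3)

We follow Wise's argument for algebraically clean graphs of groups [Wi], which [J1] also uses.

Let $A_n$ and $C_n$ be the intersections of all subgroups of index at most $n$ in $A_1$ and $C_1$ respectively. Since $C_1$ is a retract of $A_1$, we have $A_n\cap C=C_n$. Moreover, $A_n$ is normal in $A$ and $C_n$ is normal in $B$. So $G$ maps onto the fundamental group $Q_n$ of the graph of finite groups with vertex groups $A/A_n$, $B/C_n$ and edge groups $C/C_n$. Each $Q_n$ is virtually free, hence residually finite.

*Separability.* Let $F\le A$ be finitely generated, and let $g\in G\setminus F$. By M. Hall's theorem, $\bigcap_nFA_n=F$ and $\bigcap_nCA_n=C$. If $g\in A$, the first equality shows that for large $n$ the image of $g$ in $Q_n$ lies outside the image of $F$. If $g\notin A$, the second equality shows that a reduced word for $g$ stays reduced for large $n$, with the same conclusion. The image of $F$ is finite, so a finite quotient of $Q_n$ separates it from $g$. This proves (3).

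*Finite stature.* Let $J$ be the kernel of $G\to Q_1$. The quotient $J\backslash T_0$ is the Bass–Serre tree of $Q_1$. So $J$ is a countable tree of groups, with vertex groups conjugate to $A_1$ or $C_1$. By Lemma 7, every edge group is a free factor on both sides. Adding one vertex at a time extends a free basis at each step, so $J$ is free (compare [WY, JS]).

Let $G$ act on the Bass–Serre tree of $Q_1$. The quotient graph is finite, and every vertex stabilizer contains $J$ with finite index. The group $G$ is torsion-free, being a graph of free groups. A torsion-free virtually free group is free [Sw], so all the stabilizers are free. Every intersection of vertex stabilizers contains $J$, so each vertex group contains only finitely many such intersections. This proves (2). ∎

**Remark.** Theorem A also holds when some labels are $\infty$. In Section 3, omit the second relation of such a colour $i$. Then $Y$ has a single $x_i$-edge, no interior row has a syllable of colour $i$, and the proof is otherwise unchanged. In §4.2, first map $G$ onto the group in which each $\infty$ is replaced by $6$.
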